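\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{const}[subsection]{Construction}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{question}[subsection]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\sO}{\mathcal O}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\sA}{\mathcal A}
\newcommand{\sAb}{\overline{\mathcal A}}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\fX}{\mathfrak X}
\newcommand{\RG}{R\Gamma_{\mathrm{crys}}}
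\newcommand{\lSm}{\mathrm{lSm}}
\newcommand{\dlog}{d\log}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\spe}{sp}

\title[The integral Hyodo--Kato isomorphism]{The range of validity of the integral Hyodo--Kato isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathcal O_K$ be a complete DVR of mixed characteristic, with perfect residue field and ramification index $e\le p^m$. Binda and Saito have stated that, after $m$ Frobenius twists, Hyodo--Kato cohomology and log de Rham cohomology are naturally equivalent over $\mathcal O_K$, as commutative algebras and in every dimension. We show that this statement is false, and we find the exact range in which it can be repaired. A natural equivalence of complexes exists in dimension $\le r$ if and only if $re\le p^{m+1}$. A natural equivalence of algebras does not exist even for curves. The positive part is proved by one explicit Frobenius iteration.
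\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Hyodo--Kato cohomology and a statement of Binda and Saito}
Fix a complete discrete valuation ring $\OK$ of mixed characteristic $(0,p)$, with uniformizer $\pi$, ramification index $e$ and perfect residue field $k$. Let $W=W(k)$, with Frobenius $\phi$. For an element $c$ of a ring $R$, we write $R^c$ for the pre-log ring $(R,\N\ni1\mapsto c)$. Let $\lSm$ be the category of fine, quasi-compact and quasi-separated log schemes that are log smooth and of Cartier type over $k^0$. Let $\lSm_{\le r}$ consist of those of dimension at most $r$, meaning that $\omega^1_{X/k^0}$ has rank at most $r$.

Hyodo and Kato \cite[Theorem 5.1]{HK} identified the de Rham cohomology of a proper semistable family with the log crystalline cohomology of its special fiber over $W^0$, after tensoring with $K=\OK[1/p]$. Binda and Saito propose an integral version. Fix $m\ge0$ with $e\le p^m$. The $m$-th power of the Frobenius of $\OK^\pi/p$ then factors through a map $k^0\to\OK^\pi/p$, and we let $X^{(m)}$ be the base change of $X$ along this map. Their main theorem \cite[Theorem 1.1]{BS} asserts that there is an equivalence
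\begin{equation}\label{eq:BS1}
\RG(X/W^0)\widehat\otimes^{\mathbb L}_{W,\phi^m}\OK\simeq\RG(X^{(m)}/\OK^\pi)
\end{equation}
in $\CAlg(\sD(\OK)^\wedge_p)$, natural in $X\in\lSm$. If $X$ is the special fiber of a log scheme $\fX$ that is log smooth of Cartier type over $\OK^\pi$, it also asserts an equivalence, natural in $\fX$,
\begin{equation}\label{eq:BS2}
\RG(X/W^0)\widehat\otimes^{\mathbb L}_{W,\phi^m}\OK\simeq R\Gamma\bigl(X_{\text{\'et}},L\eta_p^m\widehat\omega^*_{\fX/\OK^\pi}\bigr).
\end{equation}

\subsection*{The main result}
Our aim was a simpler proof of this theorem. We cannot give one at full strength, because \emph{the theorem is false as stated}, for every choice of $K$, $\pi$ and $m$. We prove instead the following corrected form, and we show that neither of its two restrictions can be removed.

\begin{thm}[Theorem \ref{thm:positive}, Corollary \ref{cor:dR}, Propositions \ref{prop:additive} and \ref{prop:mult}]\label{thm:main}
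Assume $e\le p^m$, and let $r\ge1$.
\begin{enumerate}
\item If $re\le p^{m+1}$, there is an equivalence \eqref{eq:BS1} in $\sD(\OK)^\wedge_p$, natural in $X\in\lSm_{\le r}$. There is also an equivalence \eqref{eq:BS2}, natural in $\fX$ of relative dimension at most $r$.
\item If $re>p^{m+1}$, neither natural equivalence exists, even on the cohomology group $H^r$. Naturality already fails for a single morphism of quasi-projective strictly semistable schemes of relative dimension $r$ over $\OK$.
\item There is no equivalence \eqref{eq:BS1} in $\CAlg(\sD(\OK)^\wedge_p)$ that is natural in $X\in\lSm_{\le1}$, even up to homotopy.
\end{enumerate}
\end{thm}

Thus, as a statement about complexes, the theorem of Binda and Saito holds for every admissible $m$ in dimension at most $p$. It holds in any given dimension once $m$ is large enough. For $\OK=W$ and $m=0$ it fails in dimension $p+1$. Assuming properness and dropping naturality does not save the general statement.

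\begin{thm}[Proposition \ref{prop:proj}]\label{thm:proj}
If $k$ is algebraically closed, there is a projective strictly semistable $X$ over $k^0$ for which the two sides of \eqref{eq:BS1} are not isomorphic in $\sD(\OK)$.
\end{thm}

The proof of Theorem \ref{thm:main}(1) is Dwork's trick, as in \cite[(4.13)]{HK}, applied once to a complex of presheaves. Over the divided power ring $W\langle u\rangle$ we start from a section of the specialization $u\mapsto0$ that is compatible with Frobenius modulo $u^p$. Each step of the iteration divides the error by $p^r$ and replaces $u$ by $u^p$. At $u=b:=\pi^{p^m}$, the $j$-th correction is divisible by $b^{p^j}/p^{jr}$. All these numbers are integral exactly when $p^r$ divides $b^p$, that is, when $re\le p^{m+1}$. The inputs are the de Rham description of crystalline cohomology, base change and the Cartier isomorphism. We need no de Rham--Witt complex, animation, period ring or descent from $\sO_C$.

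The same ratio $b^p/p^r$ gives the counterexample in (2). On an elliptic curve, some primitive de Rham class becomes divisible by $p$ once poles of order $p$ are allowed. Its $r$-fold exterior product then becomes divisible by $p^r$, while on a suitable semistable model all the poles are cleared by the single factor $b^p$.

\subsection*{Questions and related works}
The closest earlier argument is the rational one of Hyodo and Kato; see \cite{Ogus} for a version with coefficients. For vector bundles with connection and Frobenius structure, bounds on denominators of the above shape are classical; see \cite[\S18.3]{Ked} and \cite{KT}. Our task is to obtain the sharp bound for complexes, naturally in $X$. We borrow the divided powers of $\log u$ from Kim and Hain \cite{KH}. We also use the description of the image of Frobenius by $\eta_p$, due to Berthelot and Ogus \cite[\S8]{BO}, and the divisibility of Frobenius on the divided power ideal, as in \cite{FM}.

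The effect of pole order on integral de Rham cohomology was studied by Abbott, Kedlaya and Roe \cite[Theorem 2.2.5]{AKR}; see also \cite{CD}. The proof of (3) is an algebraic form of Chen's iterated integrals. Theorem \ref{thm:proj} uses the Godeaux--Serre construction for a degenerating finite flat group scheme, as in \cite[\S2]{BMS}. Our examples use the log structure in an essential way, and do not affect the integral comparison of Abhinandan and Youcis \cite{AY} for good reduction.

We do not claim that the variety of Theorem \ref{thm:proj} lifts to characteristic zero. The following case of \cite[Question 7.13]{CK} therefore remains unanswered here. A positive answer is deduced in \cite{BS} from \eqref{eq:BS2}, and Corollary \ref{cor:dR} gives one in relative dimension at most $p$.

\begin{question}
Let $\fX$ be proper and semistable over $W$, of relative dimension greater than $p$. Do its log de Rham cohomology groups and the groups $H^i_{\rm crys}(X/W^0)$ have torsion of the same length?
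\end{question}

\section{Log crystalline complexes (after Hyodo and Kato)}

\subsection{Standard facts}\label{sec:facts}
Crystalline cohomology over a $p$-adic base is the derived limit of the cohomologies modulo $p^n$. We use the following published results.
\begin{enumerate}
\item[(A)] \cite[(6.4)]{Kato}. Let $X\to Z$ be a closed immersion into a log scheme that is log smooth over the PD base, and let $D$ be its log PD envelope. Then the de Rham complex $\sO_D\otimes\omega^*_Z$ computes the crystalline cohomology of $X$, and likewise with coefficients in a crystal. The comparison comes from the Poincar\'e lemma resolution, which is multiplicative and functorial in the embedding.
\item[(B)] \cite[(2.22), (2.23)]{HK}, \cite[(6.10)]{Kato}. Suppose that $X$ is quasi-compact, quasi-separated, log smooth and integral over the quotient of the base by its PD ideal. Then $\sO_D$ is flat over the base, and crystalline cohomology commutes with derived base change along morphisms of log PD bases.
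\item[(C)] \cite[(4.12)]{Kato}. For a log smooth morphism of Cartier type in characteristic $p$, with Frobenius twist $X'$, the inverse Cartier operator $C^{-1}\colon\omega^i_{X'}\to\mathcal H^i(\omega^*_X)$ is an isomorphism. It is multiplicative, and sends the pullbacks of $f$, $df$ and $\dlog g$ to $f^p$, $f^{p-1}df$ and $\dlog g$. Over $k^0$ we regard it as a semilinear bijection $\omega^i_X\to\mathcal H^i(\omega^*_X)$.
\end{enumerate}

From now on $\OK$ is a $W$-algebra through $\phi^m$, and $b=\pi^{p^m}\in p\OK$. For $c\in p\OK$ and $X\in\lSm$, put
\[
C_c(X)=\RG\bigl((X\otimes_k\OK/p)/\OK^c\bigr).
\]
Apply (B) to $W^0\to\OK^0$, and to the map $\OK^b\to\OK^\pi$ given by $p^m$ on $\N$. It shows that \emph{the left side of \eqref{eq:BS1} is $C_0(X)$ and the right side is $C_b(X)$}, naturally and as algebras.

For a $p$-torsion-free complex $B$ in degrees $\ge0$, recall that
\[
(\eta_pB)^i=\{x\in p^iB^i: dx\in p^{i+1}B^{i+1}\}.
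\]

\begin{lem}\label{lem:eta}
Let $A$ and $B$ be complexes of $p$-complete, $p$-torsion-free groups in degrees $\ge0$. Let $F\colon A\to B$ be a graded map with $dF=pFd$, and put $\varphi=p^iF$ in degree $i$. Suppose that $x\mapsto[Fx]$ is a quasi-isomorphism from $A/p$ to $H^*(B/p)$ with its Bockstein differential. Then $\varphi\colon A\to\eta_pB$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The map $p^ix\mapsto[x]$ is a quasi-isomorphism $(\eta_pB)/p\to H^*(B/p)$ by \cite[Proposition 2.4.5]{BLM}. So $\varphi$ is a quasi-isomorphism modulo $p$, and its source and target are derived $p$-complete.
\end{proof}

\subsection{A functorial complex}
Let $S$ be the $p$-completion of the PD polynomial ring $W\langle u\rangle$, with log structure $1\mapsto u$ and Frobenius $\phi(u)=u^p$. Call a log scheme \emph{small} if it is affine and has a global chart. On the small objects of $\lSm$, let $\omega$ be the complex of presheaves $X\mapsto\Gamma(X,\omega^*_{X/k^0})$.

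\begin{const}\label{const:A}
Let $X\in\lSm$ be small. For a finite subset $\Sigma$ of $\Gamma(X,\sO_X)\sqcup\Gamma(X,M_X)$, let $Z_\Sigma=\Spec W[u,T_\sigma:\sigma\in\Sigma]$. Its log structure is generated by $u$ and by the $T_\sigma$ with $\sigma\in\Gamma(X,M_X)$. For large $\Sigma$, the tautological map $X\to Z_\Sigma$ is a closed immersion. Let $D_{\Sigma,n}$ be the ring of its log PD envelope over $W/p^n$. Since $u$ vanishes on $X$, this is an $S$-algebra, and it is also the envelope relative to $S/p^n$. Put
\[
\sA(X)=\varprojlim_n\ \varinjlim_\Sigma\ D_{\Sigma,n}\otimes\omega^*_{Z_\Sigma/W[u]}.
\]
A morphism of log schemes sends variables to variables, so $\sA$ is a complex of presheaves. By (A) it represents the functor $\RG(-/S)$. By (B) its terms are flat over $S/p^n$ modulo $p^n$.

The Frobenius lift $u\mapsto u^p$, $T_\sigma\mapsto T_\sigma^p$ acts on $\sA^i$ as $\varphi=p^iF$, where $F(dT)=T^{p-1}dT$ and $F(\dlog T)=\dlog T$. The log vector field $u\partial_u$ extends to a PD derivation of $D_{\Sigma,n}$. Letting it act on the coefficients of forms gives an operator $\nabla$ on $\sA$. Both operators are functorial, and
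\begin{equation}\label{eq:rel}
dF=pFd,\qquad d\nabla=\nabla d,\qquad\nabla F=pF\nabla.
\end{equation}
Let $q\colon\sA\to\omega$ be the restriction of forms to $X$. It is termwise surjective, and $\sA\otimes_Sk\to\omega$ is a quasi-isomorphism by (A) and (B).

On $\sA^0/p$, the map $F$ is the $p$-th power map. Indeed, the latter kills the PD ideal, so it is a PD morphism, and the two agree by the universal property of the envelope. Hence
\begin{equation}\label{eq:cartier}
[qFx]=C^{-1}(qx)\quad\text{for all }x,\qquad F(\sA^0\cap\ker q)\subset p\sA^0.
\end{equation}
\end{const}

The next lemma reduces \eqref{eq:BS2} to \eqref{eq:BS1}. It is essentially \cite[(2.25)]{HK}, and is used for the same purpose in \cite{BS}. We include the argument.

\begin{lem}\label{lem:dR}
For $\fX$ as in \eqref{eq:BS2}, there is an equivalence $C_b(X)\simeq R\Gamma(X_{\text{\rm\'et}},L\eta_p^m\widehat\omega^*_{\fX/\OK^\pi})$, natural in $\fX$.
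\end{lem}

\begin{proof}
Let $Y_j$ be the pullback of $Y_0=\fX/p$ along the $j$-th power of the Frobenius of $\OK^\pi/p$, so that $Y_m=X^{(m)}$. Suppose that $Y_0$ is small. Embed it as in Construction \ref{const:A}, with $\OK^\pi$ in place of $W[u]$, and embed $Y_j$ by the pullbacks of the same coordinates. This gives functorial complexes $B_j$ that compute $\RG(Y_j/\OK^\pi)$.

The $\OK$-linear substitution $T_\sigma\mapsto T_\sigma^p$ lifts the relative Frobenius $Y_j\to Y_{j+1}$. By (C) and Lemma \ref{lem:eta}, it induces a quasi-isomorphism $B_{j+1}\to\eta_pB_j$. With (A) we get a functorial equivalence $C_b(X)\simeq\eta_p^m\Gamma(X,\widehat\omega^*_{\fX/\OK^\pi})$. Now sheafify: the left side satisfies \'etale hyperdescent, and $\eta_p$ commutes with sheafification.
\end{proof}

\subsection{A section modulo $u^p$}
Let $I\subset S$ be the closed ideal generated by the $u^{[n]}$ with $n\ge p$, so that $S/I=W[u]/(u^p)$. Let $\sI$ be the $p$-adic closure of $I\sA$. The quotient $\sAb=\sA/\sI$ is $p$-complete and $p$-torsion-free, and it inherits $F$, $\nabla$ and $q$.

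\begin{const}[cf.\ \cite{KH}]
Let $\ell$ and $\theta$ be symbols of degrees $0$ and $1$, standing for $\log u$ and $\dlog u$. Let $\sE$ be the termwise $p$-completion of $\bigoplus_{n\ge0}(\sAb\oplus\theta\sAb)\ell^{[n]}$, with
\begin{align*}
d(x\ell^{[n]})&=(dx)\ell^{[n]}+\theta\bigl((\nabla x)\ell^{[n]}+x\ell^{[n-1]}\bigr),&F(x\ell^{[n]})&=p^n(Fx)\ell^{[n]},\\
d(\theta x\ell^{[n]})&=-\theta(dx)\ell^{[n]},&F(\theta x\ell^{[n]})&=p^n\theta(Fx)\ell^{[n]},
\end{align*}
where $\ell^{[-1]}=0$. By \eqref{eq:rel}, this is a complex of presheaves of $W$-modules with $dF=pFd$. We again put $\varphi=p^iF$ in degree $i$. Killing $\theta$ and the $\ell^{[n]}$ with $n>0$ gives a surjective chain map $\sE\to\sAb$ that commutes with $F$. The composite $\sE\to\sAb\to\omega$ is still denoted by $q$. Let $\sJ$ be the kernel of the chain map $\sE\to\omega\to\omega^0$.
\end{const}

\begin{lem}\label{lem:E}
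\begin{enumerate}
\item The map $q\colon\sE/p\to\omega$ is a quasi-isomorphism, and $\sE$ represents $\RG(-/W^0)$.
\item The map $\varphi$ induces a quasi-isomorphism $\sJ\to\eta_p\sE\cap p\sE$.
\item On objects of dimension at most $r$, the inclusion $\tau_{\le r}\sE\to\sE$ is a quasi-isomorphism, and $q\colon\tau_{\le r}\sE\to\omega$ is termwise surjective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (C) and \eqref{eq:cartier}, every class in $H=H^*(\sA\otimes_Sk)$ has the form $[Fx]$. Since $\nabla F=pF\nabla$, the operator $\nabla$ vanishes on $H$. The complex $\sE/p$ is the fiber of $\nabla+\partial_\ell$ acting on $(\sAb/p)\langle\ell\rangle$. Filter it by the powers $u^a$, for $0\le a<p$. By flatness, the $a$-th graded piece is the fiber of $a+\nabla+\partial_\ell$ on $(\sA\otimes_Sk)\langle\ell\rangle$. This operator induces $a+\partial_\ell$ on $H\langle\ell\rangle$. For $0<a<p$ it is bijective, because $\partial_\ell$ is locally nilpotent. For $a=0$ it is surjective with kernel $H$. This proves the first claim. By derived Nakayama, $\sE\to\sA\widehat\otimes_SW$ is then a quasi-isomorphism, and the second claim follows from (B).

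(2) By (1), (C) and Lemma \ref{lem:eta}, the map $\varphi\colon\sE\to\eta_p\sE$ is a quasi-isomorphism. The quotient $\eta_p\sE/(\eta_p\sE\cap p\sE)$ is $H^0(\sE/p)=H^0(\omega)$, placed in degree $0$. The composite of $\varphi$ with the quotient map is $\sE\to\sE/\sJ=\omega^0$ followed by the bijection $C^{-1}$. The claim follows on taking kernels.

(3) For $i>r$, the group $H^i(\sE)$ is derived $p$-complete and $H^i(\sE)/p$ embeds in $H^i(\omega)=0$. Hence $H^i(\sE)=0$. In particular $H^r(\sE)\to H^r(\sE/p)=\omega^r/d\omega^{r-1}$ is onto. Since $\sE^{r-1}\to\omega^{r-1}$ is onto, the cocycles of $\sE^r$ surject onto $\omega^r$. In lower degrees surjectivity is clear.
\end{proof}

\section{An integral Hyodo--Kato isomorphism in bounded dimension}

\begin{thm}\label{thm:positive}
Let $r\ge1$, and assume $e\le p^m$ and $re\le p^{m+1}$. Then there is an equivalence $C_0\simeq C_b$ in $\Fun\bigl(\lSm_{\le r}^{\rm op},\sD(\OK)^\wedge_p\bigr)$.
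\end{thm}

\begin{proof}
Both functors are hypersheaves for the strict \'etale topology, and every object is covered by small ones. They are therefore right Kan extended from the small objects of $\lSm_{\le r}$, and it suffices to compare them there. We work in the abelian category of presheaves of $W$-modules on these objects, which has enough projectives. All maps below are maps of presheaves, so naturality is automatic.

Let $S\to\OK$ be the $W$-algebra map $u^{[n]}\mapsto b^n/n!$. The complex $\sA_b=\sA\widehat\otimes_S\OK$ is termwise $p$-complete and $p$-torsion-free, and it represents $C_b$ by (B). Let $\spe\colon\sA\to\sA_b$ be the specialization map. We claim that
\begin{equation}\label{eq:estimate}
\spe\bigl(F^j(p\sI)\bigr)\subset p^{rp^j}\sA_b\qquad\text{for all }j\ge0.
\end{equation}
Normalize the valuation by $v(p)=1$. The hypotheses say that $v(b)\ge1$ and $pv(b)\ge r$. The image of $\phi^j(pu^{[n]})$ in $\OK$ has valuation at least
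\[
1+np^jv(b)-\frac{n-1}{p-1}.
\]
This is nondecreasing in $n$, and for $n=p$ it equals $p^{j+1}v(b)\ge rp^j$. This proves \eqref{eq:estimate}.

\smallskip
\emph{Step 1: a resolution.}
Choose a termwise surjective chain map $\epsilon\colon Q\to\tau_{\le r}\sE$, where $Q$ is a complex of projectives in degrees $\le r$. Let $Q'=\{x':x\in Q\}$ be a second copy of $Q$, with module structure and differential
\[
\phi(a)x'=(ax)'\quad(a\in W),\qquad d(x')=p(dx)'.
\]
It is again a complex of projectives, and $\epsilon(x')=F\epsilon(x)$ defines a $W$-linear chain map $Q'\to\tau_{\le r}\sE$. Adjoining projective summands in degrees $\le r$, we extend $\epsilon$ from $Q\oplus Q'$ to a quasi-isomorphism
\[
\epsilon\colon P\to\tau_{\le r}\sE.
\]
Thus $P$ and $P/Q'$ are complexes of projectives in degrees $\le r$. By Lemma \ref{lem:E}, $P$ represents $\RG(-/W^0)$.

\smallskip
\emph{Step 2: inverting Frobenius up to $p^r$.}
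Put $P_1=\epsilon^{-1}(\sJ)$ and $\sE_1=\eta_p\sE\cap p\sE$. Since $P/P_1=\omega^0=\sE/\sJ$, Lemma \ref{lem:E}(2) shows that $\varphi\epsilon\colon P_1\to\sE_1$ is a quasi-isomorphism. Since $P$ vanishes above degree $r$, the map $p^r\epsilon$ sends $P$ into $\sE_1$. On $Q'$ this map has an explicit lift along $\varphi\epsilon$, namely the chain map
\begin{equation}\label{eq:psi}
\psi(x')=p^{r-i}x\in P_1\qquad(x\in Q^i).
\end{equation}
As $P/Q'$ is a bounded above complex of projectives, the lift extends up to homotopy. That is, $\psi$ extends to a $\phi^{-1}$-linear chain map $\psi\colon P\to P_1$, and there is a $W$-linear map $\bar h\colon P\to\sE_1$ of degree $-1$, vanishing on $Q'$, with
\begin{equation}\label{eq:homotopy}
\varphi\epsilon\psi-p^r\epsilon=d\bar h+\bar hd.
\end{equation}

\smallskip
\emph{Step 3: the iteration.}
Compose $\epsilon$ and $\bar h$ with $\sE\to\sAb$. By projectivity, the composites lift to graded $W$-linear maps
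\[
s_0\colon P\to\sA,\qquad h\colon P\to p\sA,\qquad h(Q')=0,
\]
of degrees $0$ and $-1$. Define graded $W$-linear maps $s_j\colon P\to\sA[1/p]$ by
\begin{equation}\label{eq:iteration}
s_{j+1}=p^{-r}(\varphi s_j\psi-dh-hd).
\end{equation}

Consider the first error $\delta=\varphi s_0\psi-p^rs_0-dh-hd$. It takes values in $\sI$ by \eqref{eq:homotopy}. It also takes values in $p\sA$. This is clear for all terms except $\varphi s_0\psi$ in degree $0$. There it follows from \eqref{eq:cartier}, since $qs_0\psi=q\epsilon\psi=0$ in that degree. As $\sAb$ is $p$-torsion-free, $\delta$ takes values in $\sI\cap p\sA=p\sI$.

The map $ds_0-s_0d$ takes values in $\sI$, because $s_0$ lifts a chain map. Induction on $j$ gives
\begin{align*}
s_{j+1}-s_j&=p^{-(j+1)r}\varphi^j\delta\psi^j,\\
ds_j-s_jd&=p^{-jr}\varphi^j(ds_0-s_0d)\psi^j.
\end{align*}
By \eqref{eq:estimate}, the specializations of these two maps take values in
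\[
p^{r(p^j-j-1)}\sA_b\qquad\text{and}\qquad p^{r(p^j-j)-1}\sA_b
\]
respectively. Both exponents are nonnegative and tend to infinity. Hence the maps $\spe\circ s_j$ are integral and converge to a $W$-linear chain map
\[
\rho\colon P\to\sA_b.
\]

\smallskip
\emph{Step 4: the limit is an equivalence.}
We show that $P\widehat\otimes_W\OK\to\sA_b$ is a quasi-isomorphism. By derived Nakayama we may reduce modulo $\pi$. Up to the twist by the automorphism $\phi^m$ of $k$, we have $\sA_b/\pi=\sA\otimes_Sk$, which maps quasi-isomorphically to $\omega$ by $q$. So it suffices to show that $q\rho\colon P/p\to\omega$ and the quasi-isomorphism $q\epsilon$ agree on cohomology.

For $x\in Q^i$, the element $x'$ is a cocycle modulo $p$, and $[q\epsilon(x')]=C^{-1}(q\epsilon x)$. By (C) and Lemma \ref{lem:E}(3), every class in $H^i(P/p)$ is represented by such an $x'$. Since $h$ vanishes on $Q'$, formulas \eqref{eq:psi} and \eqref{eq:iteration} give $s_{j+1}(x')=Fs_j(x)$. Therefore
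\[
\rho(x')=\spe Fs_0(x)+\sum_{j\ge0}\spe F(s_{j+1}-s_j)(x).
\]
By \eqref{eq:estimate}, the $j$-th term of the sum lies in $p^{r(p^{j+1}-j-1)}\sA_b\subset p\sA_b$. Hence
\[
[q\rho(x')]=[qFs_0(x)]=C^{-1}(q\epsilon x)=[q\epsilon(x')].\qedhere
\]
\end{proof}

\begin{cor}\label{cor:dR}
Under the same hypotheses, there is an equivalence \eqref{eq:BS2}, natural in $\fX$ of relative dimension at most $r$. In particular, if $\fX$ is proper and semistable over $W$, of relative dimension at most $p$, then its log de Rham cohomology groups are isomorphic to the $W$-modules $H^i_{\rm crys}(X/W^0)$.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:positive} and Lemma \ref{lem:dR}. For the last assertion, take $e=1$, $m=0$ and $r=p$.
\end{proof}

\section{Counterexamples}

This section uses only \S\ref{sec:facts}. By Lemma \ref{lem:dR}, a counterexample to \eqref{eq:BS1} on cohomology groups that lifts to $\OK^\pi$ is also a counterexample to \eqref{eq:BS2}.

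\subsection{The bound on the dimension is sharp}
Let $E$ be an elliptic curve over $\Z_p$, with zero section $o$. For $n\ge0$, consider the complex of sheaves
\[
M_n=\bigl[\sO_E(no)\xrightarrow{\ d\ }\Omega^1_E((n+1)o)\bigr].
\]
We have $H^2(M_n)=0$, since $H^1(\Omega^1_E((n+1)o))=0$. Also $H^0(M_0)=\Z_p$. By the residue sequence, $H^1(M_0)=H^1_{\rm dR}(E/\Z_p)$ is free of rank $2$.

\begin{lem}\label{lem:pole}
There is a class $a\in H^1(M_0)$, not divisible by $p$, whose image in $H^1(M_p)$ is divisible by $p$.
\end{lem}

\begin{proof}
Since $H^1(M_n)/p=H^1(M_n/p)$, we must show that $H^1(M_0/p)\to H^1(M_p/p)$ is not injective. Let $t$ be a local parameter at $o$. The principal part $t^{-p}$ is closed modulo $p$, so it is a nonzero element of $H^0((M_p/M_0)/p)$. It does not come from $H^0(M_p/p)$. Indeed, an element of that group is the $p$-th power of a function with at most a simple pole at $o$ and no other pole, and such a function on an elliptic curve is constant. The boundary of $t^{-p}$ is therefore a nonzero element of the kernel.
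\end{proof}

\begin{const}
Let $Y=E^r$, with the normal crossings divisor $D=\sum_i\mathrm{pr}_i^{-1}(o)$. Consider the line bundle
\[
g\colon V=\Spec_Y\Bigl(\bigoplus_{n\ge0}\sO_Y(nD)u^n\Bigr)\longrightarrow Y.
\]
If $t_1\cdots t_s$ is a local equation of $D$, then $V$ is locally $\Spec\sO_Y[y]$, with $u=yt_1\cdots t_s$. So $V$ is strictly semistable of relative dimension $r$ over $\Z_p[u]$. Give it the log structure of the divisor $u=0$. Then $\omega^1_{V/\Z_p[u]}=g^*\Omega^1_Y(\log D)$, and there is a decomposition of complexes
\begin{equation}\label{eq:graded}
g_*\omega^*_{V/\Z_p[u]}=\bigoplus_{n\ge0}\Omega^*_Y(\log D)(nD)\,u^n.
\end{equation}
For $c\in\OK$, let $V_c$ be the base change of $V$ to $\OK^c$ along $u\mapsto c$. Let $X$ be the base change of $V$ to $k^0$, and give $Y_k$ the log structure pulled back from $k^0$. Then $g\colon X\to Y_k$ is a morphism in $\lSm_{\le r}$. It lifts to the morphism $V_\pi\to Y_{\OK}$ over $\OK^\pi$.
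\end{const}

\begin{prop}\label{prop:additive}
If $re>p^{m+1}$, there are no isomorphisms of $\OK$-modules
\[
H^r(C_0(Y_k))\cong H^r(C_b(Y_k))\qquad\text{and}\qquad H^r(C_0(X))\cong H^r(C_b(X))
\]
that commute with $g^*$.
\end{prop}

\begin{proof}
Let $c\in\{0,b\}$. Since $X$ is defined over $\mathbb F_p$, the log scheme $V_c$ is a log smooth lift of $X\otimes_k\OK/p$. By (A), $C_c(X)$ is the $p$-completed log de Rham cohomology of $V_c$. By the K\"unneth formula,
\[
H:=H^r(Y,\Omega^*_Y(\log D))\otimes\OK=H^1(M_0)^{\otimes r}\otimes\OK
\]
is free of rank $2^r$, and is a quotient of $H^r(C_c(Y_k))=H^r_{\rm dR}(Y)\otimes\OK$. So $g^*$ factors as
\[
H^r(C_c(Y_k))\twoheadrightarrow H\xrightarrow{\ j_c\ }H^r(C_c(X)),
\]
where $j_c$ comes from the summand $n=0$ of \eqref{eq:graded}. That summand remains a direct summand modulo $u$, so $j_0$ is split injective.

Suppose that the isomorphisms exist. Then the image of $j_b$ is also a free direct summand of rank $2^r$, so $j_b$ has a retraction. Let $\alpha=a^{\otimes r}$, with $a$ as in Lemma \ref{lem:pole}. It is part of a basis of $H$. By exterior product, its image in $H^r(Y,\Omega^*_Y(\log D)(pD))$ is divisible by $p^r$. In other words, $u^p\alpha$ is divisible by $p^r$ in the cohomology of \eqref{eq:graded}. Setting $u=b$ gives
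\[
b^pj_b(\alpha)\in p^rH^r(C_b(X)).
\]
Applying the retraction, we get $b^p\alpha\in p^rH$. Hence $p^r$ divides $b^p=\pi^{p^{m+1}}$, contrary to the hypothesis.
\end{proof}

\subsection{The multiplicative structure}
Let $L$ be the log affine line over $k^0$. This is $\Spec k[z]$, with log structure generated by $z$ and by the generator $\mu$ of the log structure of $k^0$. It belongs to $\lSm_{\le1}$. For $n\ge1$, let $\sigma_n\colon\Spec k^0\to L$ be the section that sends the log generator $z$ to $\mu^n$. Over $\OK^c$ it lifts to the section $z=c^n$. Put
\[
A=\bigl[\OK[z]\xrightarrow{\ d\ }\OK[z]\,\theta\bigr],\qquad\theta=\dlog z.
\]
By (A), the algebra map $C_c(\sigma_n)$ is the $p$-completion of the evaluation map $\mathrm{ev}_{c^n}\colon A\to\OK$.

\begin{prop}\label{prop:mult}
The maps $C_0(\sigma_1)$ and $C_0(\sigma_p)$ are homotopic in $\CAlg(\sD(\OK)^\wedge_p)$, but $C_b(\sigma_1)$ and $C_b(\sigma_p)$ are not. Hence $C_0$ and $C_b$ are not isomorphic as functors from $\lSm_{\le1}^{\rm op}$ to the homotopy category of commutative algebras.
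\end{prop}

\begin{proof}
For $c=0$, both maps are $\mathrm{ev}_0$. Suppose that $\mathrm{ev}_{b^p}$ and $\mathrm{ev}_b$ are homotopic. Then their pushout $B=\OK\otimes^{\mathbb L}_A\OK$ admits an $\OK$-algebra map to $\OK$. In particular there is a linear form $\lambda\colon H^0(B)\to\OK$ with $\lambda(1)=1$.

Compute $B$ by the bar complex, with $\mathrm{ev}_{b^p}$ acting on the left. The word $[a_1|\cdots|a_n]$ has degree $\sum(\deg a_i-1)\le0$, so every element of degree $0$ is a cocycle. The empty word represents $1$. Write $\theta^{(j)}$ for $\theta|\cdots|\theta$, with $j$ letters. Products of $1$-forms vanish in $A$, and both evaluations kill $1$-forms. Hence the bar differential satisfies
\begin{align*}
\partial[z^p]&=\pm p[z^p\theta]\pm(b^{p^2}-b^p)[\ ],\\
\partial[z^p|\theta^{(j)}]&=\pm p[z^p\theta|\theta^{(j)}]\pm[z^p\theta|\theta^{(j-1)}]\pm b^{p^2}[\theta^{(j)}]\qquad(j\ge1).
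\end{align*}
Put $x_j=\lambda[z^p\theta|\theta^{(j)}]$. Modulo $b^{p^2}$ we get $px_0\equiv\pm b^p$ and $px_j\equiv\pm x_{j-1}$. So $b^p$ lies in the ideal $(p^{j+1},b^{p^2})$ for every $j$. This is false for large $j$.
\end{proof}

\begin{rmk}
This example locates the gap in \cite{BS}: it is the naturality asserted in \cite[Theorem 3.7]{BS}. The Frobenius structure used there identifies the $\phi$-twist of a de Rham complex with the de Rham complex of the Frobenius twist, by \cite[Lemma 3.5]{BS}. Over $(W,1\mapsto p)$ this identification is not functorial. The $\phi$-twist of $\sigma_1^*$ is evaluation at $\phi(p)=p$. The Frobenius twist of $\sigma_1$ is $\sigma_p$, which induces evaluation at $p^p$. By Proposition \ref{prop:mult}, these two algebra maps are not homotopic.
\end{rmk}

\subsection{A projective example}
Assume that $k$ is algebraically closed, and fix $r$ with $re>p^{m+1}$. On a fine log scheme, a section of $M/\sO^\times$ determines a line bundle with a section, compatibly with sums and pullbacks. Suppose that $X$ is strictly semistable with $r$ components. These give sections $m_1,\dots,m_r$ of $M_X/\sO_X^\times$ whose sum is the class of $\mu$. Let $(L_i,t_i)$ be the line bundle and section attached to $m_i$.

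\begin{lem}\label{lem:GS}
There are a projective strictly semistable $X$ over $k^0$, of dimension $3r$ and with $r$ components, and a class $\gamma\in H^2_{\text{\rm\'et}}(X,\Z/p^r)$ such that:
\begin{enumerate}
\item for each $i$, the class $\gamma$ is killed by the map $\Z/p^r\to L_i$, $1\mapsto t_i$;
\item the class $\gamma^r$ has order $p^r$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $\mathbb P^{r-1}\times\mathbb A^1\to\mathbb A^1$ over $k$. Blow up, $r-1$ times in succession, a general very ample divisor of the newest component of the fiber over $0$. The family stays strictly semistable. Its special fiber $T$ has dimension $r-1$, and has $r$ components with a common point $x$.

On $T$, let $G_i\subset L_i$ be the finite flat subgroup scheme defined by $y^p=t_i^{p-1}y$, and put $G=\prod G_i$. Let $\Gamma=\Z/p^r$. Push out the extension
\begin{equation}\label{eq:ext}
0\to\Z/p\to\Z/p^{r+1}\to\Gamma\to0
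\end{equation}
along $\Z/p\to G$, $1\mapsto(t_i)$. We get an extension $H$ of $\Gamma$ by $G$. Its fibers are unipotent, and $H_x=\Gamma\times G_x$ because all the $t_i$ vanish at $x$.

Let $U$ be the group algebra of $H$, a vector bundle on $T$. Let $\mathbb P\to T$ be the bundle of lines in $U^{\oplus(3r+1)}$, and let $n$ be its relative dimension. A unipotent group over a field has no nontrivial character. So a line has trivial stabilizer as soon as one of its $3r+1$ coordinates is a unit of $U$. The locus where $H$ does not act freely therefore has codimension at least $3r+1$ in each fiber, and dimension at most $n-2r-2$.

The quotient $\mathbb P/H$ is projective, and is smooth over $T$ away from the image of this locus. Let $X$ be its intersection with $n-2r-1$ general hyperplanes. Then $X$ avoids that image, and by Bertini's theorem it is transversal to the preimages of all strata of $T$. With the log structure pulled back from $T$, it is strictly semistable of dimension $3r$. Its preimage $\widetilde X\subset\mathbb P$ is an $H$-torsor over $X$.

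Let $\gamma_0\in H^2(\Gamma,\Z/p^r)$ be the class of the extension $\Z/p^{2r}$. Its reduction modulo $p$ is the class of \eqref{eq:ext}, and $\gamma_0^r$ generates $H^{2r}(\Gamma,\Z/p^r)\cong\Z/p^r$. Let $\gamma$ be the pullback of $\gamma_0$ by the $\Gamma$-torsor $\widetilde X/G\to X$. This torsor lifts to an $H$-torsor, so the image of $\gamma$ in $H^2_{\rm fppf}(X,G)$ vanishes. This gives (1).

The fiber $\widetilde X_x$ is a complete intersection of dimension $2r+1$ in $\mathbb P^n$. Thus $H^0(\widetilde X_x,\sO)=k$, and $H^i(\widetilde X_x,\sO)=0$ for $0<i\le2r$. By the Artin--Schreier sequence, $H^i_{\text{\'et}}(\widetilde X_x,\Z/p^r)=0$ in the same range. By the Hochschild--Serre spectral sequence, $H^{2r}(\Gamma,\Z/p^r)$ injects into $H^{2r}_{\text{\'et}}(\widetilde X_x/\Gamma,\Z/p^r)$. The pullback of $\gamma^r$ along $\widetilde X_x/\Gamma\to X$ is the image of $\gamma_0^r$, which gives (2).
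\end{proof}

\begin{prop}\label{prop:proj}
There is a projective strictly semistable $X'$ over $k^0$, of dimension $3r$, such that
\[
\length H^{2r}(C_0(X')/p^r)>\length H^{2r}(C_b(X')/p^r).
\]
\end{prop}

\begin{proof}
Take $X$ and $\gamma$ from Lemma \ref{lem:GS}. Let $R=(\OK/p^r)[\tau]$, with PD ideal $(p)$, and put
\[
\sK=\RG\bigl((X\otimes_kR/p)/R^{b\tau}\bigr).
\]
Its cohomology groups are finitely generated over $R$, since $X$ is proper. By (B), its derived quotient by $\tau-a$ is $C_{ba}(X)/p^r$, for any $a\in\OK$. We view $\gamma$ as a class in $H^2(\sK)$.

\emph{The class $(b\tau)^p\gamma^r$ is zero.}
The sheaf $M/\sO^\times$ does not change on a PD thickening. So $(L_i,t_i)$ extends to a crystal $\sL_i$ with a section $t_i$. Moreover $\bigotimes\sL_i$ is trivial, and $\prod t_i$ corresponds to $b\tau$. Let $\sK_i$ be the crystalline cohomology of $\sL_i^{\otimes p}$, and consider $t_i^p\gamma\in H^2(\sK_i)$.

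The complex $\sK_i\otimes^{\mathbb L}_RR/p$ is the de Rham cohomology of $L_i^{\otimes p}$ on $X\otimes_kR/p$. The image of $t_i^p\gamma$ in it is the image of $\gamma$ under the maps of complexes of \'etale sheaves
\[
\Z/p^r\xrightarrow{\ t_i\ }L_i\xrightarrow{\ y\mapsto y^p\ }L_i^{\otimes p}\otimes\omega^*.
\]
It vanishes by Lemma \ref{lem:GS}(1). So $t_i^p\gamma$ comes from $H^2(\sK_i\otimes^{\mathbb L}_RpR)$. Since $(pR)^r=0$, the product of these $r$ classes is zero, and this product is $(b\tau)^p\gamma^r$.

\emph{The class $b^p\gamma^r$ is not zero.}
Evaluation on the PD thickenings given by Witt vectors, with their Teichm\"uller log structures, yields maps
\[
H^{2r}_{\text{\'et}}(X,\Z/p^r)\to H^{2r}_{\rm crys}(X/(W/p^r)^0)\to H^{2r}(X,W_r\sO_X).
\]
The composite is injective by the Artin--Schreier--Witt sequence, because $F-1$ is surjective on the finite length module $H^{2r-1}(X,W_r\sO_X)$. By Lemma \ref{lem:GS}(2) and flat base change, the annihilator of $\gamma^r$ in $H^{2r}(C_0(X)/p^r)$ is $p^r\OK$. This ideal does not contain $b^p$.

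It follows that $H^{2r}(\sK)$ has nonzero $\tau$-torsion. For a finitely generated $R$-module $N$, the number
\[
\chi(N)=\length N/(\tau-a)N-\length N[\tau-a]
\]
is independent of $a\in\OK$. Indeed it is additive, so it suffices to check this for $k[\tau]$ and for simple modules. Also $N[\tau-a]=0$ for all $a$ outside finitely many residue classes. Now use the exact sequences
\[
0\to H^{2r}(\sK)/(\tau-a)\to H^{2r}(C_{ba}(X)/p^r)\to H^{2r+1}(\sK)[\tau-a]\to0.
\]
The middle term has length greater than $\chi(H^{2r}(\sK))$ for $a=0$. It has length equal to $\chi(H^{2r}(\sK))$ when $a$ is the image of the Teichm\"uller lift of a general $\lambda\in k^\times$.

Fix such a $\lambda$. Let $X'$ be the log scheme $X$, with the structure map to $k^0$ changed so that the generator goes to $\lambda^{-1}\mu$. Dividing the generator of the log structure of the base by the unit $a$ gives $C_{ba}(X)\simeq C_b(X')$ and $C_0(X)\simeq C_0(X')$. This proves the proposition, and with it Theorem \ref{thm:proj}.
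\end{proof}

\end{document}
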